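# Optimal Standardization of Zero-Field Splitting Parameters for Any Spin and Site Symmetry – Exact Limits and Guidelines for Data Presentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zero-field splitting (ZFS) parameters measured by electron magnetic resonance (EMR) can be compared only after a convention for the axis system is adopted. The recommended convention, which confines the rhombicity ratio to $0\le\lambda'\le1$, is unstable for spin $S\ge2$: nearly equal Hamiltonians may receive very different standard parameters. Stability can be restored by listing several equivalent parameter sets with weights, and we determine how many are needed. If $p$ is the integer part of $S$, exactly $p(p+1)-1$ sets are necessary and sufficient. This means 5 sets for $S=2$ and $5/2$, and 11 for $S=3$ and $7/2$. For non-zero second-rank terms an optimal list is given by an explicit rule, which reduces to the existing standard above a freely chosen rhombicity threshold. Exact numbers are also found for sites with a known rotation axis. Guidelines for data presentation follow from these results.

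## 1. Introduction

Rudowicz [1] proposed two standards for ZFS data as prerequisites for an EMR database. One is the extended Stevens (ES) notation. The other is the choice of axes for which $0\le\lambda'=b_2^2/b_2^0\le1$, recommended for orthorhombic and lower symmetry. The notation has since been extended to higher ranks [2]. This paper concerns the axes.

A database convention should give the same entry for the same Hamiltonian, whatever axes the experimenter used. It should also give nearly the same entry for two measurements that differ by small errors. We find the shortest entries, made of equivalent parameter sets, that meet both demands.

Section 2 reviews the existing conventions and states the main result. Section 3 proves that shorter entries are impossible. Section 4 gives the explicit rule and treats sites with a known axis. Section 5 covers all Hamiltonians, including nearly cubic ones. Guidelines are collected in Section 6.

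## 2. Overview of the current situation in standardization

In the ES notation the ZFS Hamiltonian is

$$h=\sum_{k=2,4,\dots,2p}\ \sum_{q=-k}^{k}f_k\,b_k^q\,O_k^q,\qquad p=\lfloor S\rfloor, \tag{1}$$

with fixed scaling factors $f_k$. These Hamiltonians form a Euclidean space $V$ on which $G=SO(3)$ acts orthogonally. We write $h_k$ for the part of rank $k$ and $G_h$ for the stabilizer of $h$, that is, the group of rotations fixing it. It is convenient to use the $p(p+1)$ complex parameters

$$w_{kq}=b_k^q+i\,b_k^{-q},\qquad 1\le q\le k. \tag{2}$$

Turning the axes by $\varphi$ about $z$ multiplies $w_{kq}$ by $e^{-iq\varphi}$. A half-turn about $y$ conjugates it.

A half-turn about any line perpendicular to $z$ will be called a *flip*. The rotations about $z$ and the flips form a group $K\cong O(2)$. We call $h$ *axial* about $z$ if all $w_{kq}$ vanish. A non-zero axial Hamiltonian has only one such axis, and then $G_h=K$.

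**Existing conventions.** The standard range of $\lambda'$ is due to Rudowicz and Bramley [3]. Extensions to monoclinic [4] and triclinic [5–7] sites have been developed, largely for crystal-field parameters. They select preferred axes by conditions on the parameters.

The following example shows the difficulty. Take $b_2^0=1$ and $b_4^4=\beta>0$, and add a small term, either $b_2^2=\varepsilon$ or $b_2^{-2}=\varepsilon$. The first set is already standard. The second must be turned by $45^\circ$, which changes $b_4^4$ to $-\beta$. The two standard sets differ by $2\beta$, however small $\varepsilon$ is.

A similar problem arises for point clouds in machine learning. Pozdnyakov and Ceriotti [8] and Dym, Lawrence and Siegel [9] overcame it by using several frames with weights, and we take this idea from them. It is shown in [9] that a single continuous choice of frame is impossible for clouds with enough points. Weighted frames of size $n(n-1)$ are constructed there for $n$ points in space. Lower bounds on the size of weighted frames are given in [9] for permutations, for which Baris [10] has obtained exact values in many planar cases. We know of no determination of the minimal size for the tensors in (1).

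**Definitions.** An *axis system* $A$ is an unordered triple of mutually perpendicular lines. The space of axis systems is denoted by $M$. The 24 right-handed labellings of $A$ give parameter sets connected by fixed linear relations, and we count them as one set $[h]_A$. Thus

$$[gh]_{gA}=[h]_A,\qquad [h]_A=[h]_{A'}\iff A'\in G_hA. \tag{3}$$

A *standardization of size $N$* assigns to each $h$ a probability distribution $\nu(h)$ on at most $N$ of the sets $[h]_A$, with $\nu(gh)=\nu(h)$ for all $g\in G$. It is *stable* if the weighted mean of every continuous function of the parameter set depends continuously on $h$. Small errors may then shift the listed sets slightly, or add and remove sets of small weight. The convention of [1] has size one.

**Theorem 1.** *For every $S\ge1$ the least size of a stable standardization on $V$ is*

$$m=p(p+1)-1 .$$

*For $S\ge2$, a standardization of smaller size is discontinuous in every neighbourhood of every non-zero axial Hamiltonian.*

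For $p=1$ the principal axes give $m=1$. We therefore assume $p\ge2$ from now on.

## 3. Rationales for Listing Several Parameter Sets

In this Section we show that fewer than $m$ sets cannot suffice. Three known theorems are used.

- *Slice theorem* [11]. A small displacement of a point, normal to its orbit, can only reduce its stabilizer.
- *Borsuk–Ulam theorem.* An odd continuous map $S^n\to\mathbb R^n$ has a zero.
- *Its circle version* [12]. Let the circle act on $\mathbb C^d$ and $\mathbb C^N$ with non-zero weights, and let $N<d$. Then every continuous equivariant map from a sphere about $0$ in $\mathbb C^d$ to $\mathbb C^N$ has a zero.

**Proposition 1.** *Let $h_0\ne0$ be axial about $z$. Let $W\subset V$ be a $K$-invariant subspace normal to the orbit $Gh_0$. Suppose $W$ has complex coordinates $w_1,\dots,w_d$, with $d\ge3$, such that the rotation $R_\alpha$ about $z$ multiplies $w_j$ by $e^{iq_j\alpha}$, $q_j\ge1$, and a flip $\sigma$ conjugates them. Then every stable $K$-invariant assignment $\nu$ on a neighbourhood of $h_0$ in $h_0+W$ has size at least $d$.*

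*Proof.* Suppose the size is $N\le d-1$. We consider only small $w\in W$, so that $G_{h_0+w}$ equals the stabilizer $K_w$ of $w$ in $K$.

*(a) Reduction to a circle.* Choose $A_0$ such that $[h_0]_{A_0}$ has positive weight in $\nu(h_0)$. Put $L=12q_1\cdots q_d$. Let $R_\alpha$ act on the unit circle by $e^{iL\alpha}$, and $\sigma$ by conjugation.

In a subgroup of $K$ fixing $A_0$, or fixing some $w\neq0$, the rotations about $z$ have orders dividing $L$. Such a subgroup therefore acts on the circle trivially or through a single reflection. In particular there is a $K$-equivariant map $\psi$ from the orbit $KA_0$ to the circle. Extend $\psi$ to an invariant tubular neighbourhood in $M$. Choose an invariant continuous cutoff $\xi\ge0$, supported there and equal to 1 on $KA_0$.

Lift $\nu(h_0+w)$ to a distribution on at most $N$ axis systems, multiply by $\xi$, and transfer it to the circle by $\psi$. This gives a measure $\omega_w$ with at most $N$ atoms. By (3), lifts differ only by moving weight within $K_w$-orbits.

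Call $w\ne0$ a *mirror point* if a flip fixes it. At other non-zero points $\omega_w$ is independent of the lift, and we put $\bar\omega_w=\omega_w$. At a mirror point let $\bar\omega_w$ be the sum of $\omega_w$ and its image under the reflection given by $K_w$. This too is independent of the lift.

By stability, any limit of lifts at points $w'\to w$ is a lift at $w$. Since $M$ is compact, we obtain:

(i) If $w\neq0$ is not a mirror point, then $\omega_{w'}\to\omega_w$.

(ii) If $w$ is a mirror point, the sum of $\omega_{w'}$ and its image under that reflection tends to $\bar\omega_w$.

(iii) For all sufficiently small $w$, the mass of $\omega_w$ is at least a constant $c>0$.

*(b) The measure $\bar\omega_w$ has at most $N$ atoms.* Only mirror points need proof. After a rotation we may take $w$ real. By (ii), $\bar\omega_w$ is continuous on non-zero real vectors, so its number of atoms cannot increase in a limit. We may thus assume that all coordinates of $w$ are non-zero. Then every element of $K_w$ acts on $W$ as the identity or as conjugation.

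Let $\bar\omega_w$ have $a$ real atoms and $b$ conjugate pairs of atoms. Consider the points $w+iv$, where $v\in\mathbb R^d$ has a small fixed length and is orthogonal to $(q_jw_j)_j$. These $v$ form a sphere $S^{d-2}$. By the slice theorem no $w+iv$ is a mirror point. Hence $\omega_{w+iv}$ is continuous in $v$, and replacing $v$ by $-v$ conjugates it.

Choose continuous bump functions with disjoint supports at the atoms of $\bar\omega_w$, symmetrically under conjugation. By (ii), $\omega_{w+iv}$ gives positive mass to each real bump and to at least one bump of each pair. The difference of the two masses in a pair is an odd function of $v$.

By the Borsuk–Ulam theorem, $b'=\min(b,d-2)$ of these differences vanish at a common $v$. There $\omega_{w+iv}$ has at least $a+b+b'$ atoms, so

$$a+b+b'\le N\le d-1 .$$

If $b\ge d-1$, the left side is at least $2d-3>d-1$. Hence $b'=b$ and $a+2b\le N$.

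*(c) Contradiction.* Mirror points have Lebesgue measure zero in $W$. Average $\omega_{w'}$ over the ball $|w'-w|<\delta$, and take the moments $\int u^n$, $n=1,\dots,N$, of the result. On a fixed small sphere in $W$ this defines a continuous map to $\mathbb C^N$, equivariant with weights $L,2L,\dots,NL$. It has a zero $w_\delta$.

Let $\delta\to0$ along a sequence for which both $w_\delta$ and the averaged measures converge, say to $w$ and $\omega$. By (i)–(iii), $\omega$ is non-zero and is carried by the atoms of $\bar\omega_w$. By (b) there are at most $N$ of them. But the moments $1,\dots,N$ of $\omega$ vanish, so the Vandermonde determinant forces $\omega=0$. ∎

The tangent plane to $Gh_0$ is a single copy of the representation with $q=1$. Take for $W$ its orthogonal complement in the space of all parameters (2). Then $d=p(p+1)-1$. This proves **the lower bound and the last assertion of Theorem 1**.

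## 4. Explicit Standardization of ZFS Parameter Sets

In this Section we construct optimal lists directly from the parameters. We use Carathéodory's theorem [13], which also underlies Pisarenko's method of spectral analysis [14].

*For each $w\in\mathbb C^k$ there is exactly one positive measure $\mu(w)$ on the circle with at most $k$ atoms such that $\int e^{iq\theta}d\mu=w_q$ for $q=1,\dots,k$.*

To compute it, form the matrix $T_{ab}=w_{a-b}$, $0\le a,b\le k$, with $w_0=0$ and $w_{-q}=\bar w_q$. The mass of $\mu(w)$ is minus the lowest eigenvalue of $T$. If $v$ is a corresponding eigenvector, the atoms lie among the zeros of $\sum_bv_be^{-ib\theta}$. Their weights solve the linear moment equations.

**Lemma 1.** *Every moment of $\mu(w)$ is a Lipschitz function of $w$. In particular $\mu(w)$ is continuous.*

*Proof.* The eigenvalue formula gives this for the mass, so it holds for the orders $|n|\le k$. The difference $\mu(w)-\mu(w')$ has at most $2k$ atoms, all on the unit circle. Its moments therefore obey a monic linear recurrence of order at most $2k$, with coefficients bounded by $4^k$. Induction on $|n|$ finishes the proof. ∎

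Given $h$ and a line $z$, apply the theorem to $(w_{k1},\dots,w_{kk})$. Replace each atom $\theta$ by the axis system formed by $z$ and the transverse lines at azimuths $\theta$ and $\theta+90^\circ$. This gives a measure $\mu_k(h,z)$ on **at most $k$ axis systems, all containing $z$**.

By uniqueness and the transformation rules for (2), this measure does not depend on the auxiliary axes, and it rotates together with $(h,z)$. It is continuous, and it vanishes exactly when $h_k$ is axial about $z$.

*4.1 Non-zero second-rank terms*

Let $z$ be the principal axis of $h_2$ prescribed by $0\le\lambda'\le1$. Then $w_{21}=0$, so the two atoms for $k=2$ are opposite. Hence $\mu_2$ is just the principal axis system, with weight $|w_{22}|$. Fix a threshold $0<\lambda_0<1$ and put

$$\Lambda(h)=\mu_2(h,z)+\chi\sum_{k=4,6,\dots,2p}\mu_k(h,z),\qquad \chi=\max(0,\,1-\lambda'/\lambda_0). \tag{4}$$

List the sets $[h]_A$ with the weights $\Lambda(h)$, normalized to unit sum. If $\Lambda(h)=0$, then $h$ is axial, and we list its single set in axes containing $z$.

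**Theorem 2.** *On the domain $h_2\ne0$, rule (4) is a stable standardization of the optimal size $m$. It gives only the standard set of [1] when $\lambda'\ge\lambda_0$. The weighted mean of any polynomial in the parameters, symmetrized over labellings, is locally Lipschitz in $h$.*

*Proof.* The size is at most $1+4+6+\dots+2p=m$, which is optimal by Section 3. For $\lambda'\geq\lambda_0$ only the principal axis system occurs. It depends smoothly on $h_2$ there, also at $\lambda'=1$, since the three principal values are distinct.

For $\lambda'<1$ choose locally a smoothly varying frame containing $z$. The value of a polynomial in the axes turned by $\theta$ is a finite sum $\sum_nc_n(h)e^{in\theta}$ with smooth $c_n$. Its weighted mean is

$$c_0+\sum_{n\ne0}c_n\Lambda_n/\Lambda_0,$$

where the moments $\Lambda_n$ of (4) are locally Lipschitz by Lemma 1. This settles all points with $\Lambda_0>0$.

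Near an axial point we have $\chi\ge\frac12$, so $|w_{kq}|\le2\Lambda_0$. The $c_n$ with $n\ne0$ vanish when all $w_{kq}$ do, so $|c_n|\le C\Lambda_0$. Also $|\Lambda_n|\le\Lambda_0$. The function $ab/t$, set to zero at the apex, is Lipschitz on the convex cone $|a|\le Ct$, $|b|\le t$. Hence the mean is Lipschitz here too. Stability follows by polynomial approximation. ∎

In the example of Section 2, the second Hamiltonian now keeps $b_4^4=\beta$ with weight $\chi\beta/(\chi\beta+\varepsilon)$. The set with $b_4^4=-\beta$ has weight $\varepsilon/(\chi\beta+\varepsilon)$, which disappears with the perturbation.

*4.2 Sites with a known rotation axis*

Suppose an $n$-fold axis $z$, $n\ge2$, is part of the data. Then only the $w_{kq}$ with $n\mid q$ occur, and invariance is required only under $K$. The number of these parameters is $m_n=\sum_k\lfloor k/n\rfloor$, summed over the ranks in (1).

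**Theorem 3.** *The least size of a stable standardization of these Hamiltonians is $m_n$ if $m_n\ge3$, and $1$ otherwise.*

*Proof.* Use $\Lambda=\sum_k\mu_k(h,z)$, which is stable by the preceding proof. By uniqueness, the measure for rank $k$ is invariant under rotation by $2\pi/n$. Its atoms form at most $\lfloor k/n\rfloor$ orbits, and each orbit gives one parameter set. The size is thus at most $\max(1,m_n)$. For $m_n\ge3$, Proposition 1 gives the matching lower bound.

If $m_n=2$, both parameters have $q=n$. Their real and imaginary parts form the columns of a $2\times2$ matrix $B$, on which $K$ acts by left multiplication through all of $O(2)$. As in [9], $(B^{T}B)^{1/2}$ is a continuous standard form. ∎

## 5. Standardization of All ZFS Hamiltonians

Rule (4) is undefined at $h_2=0$. In this Section we prove that $m$ sets still suffice on the whole of $V$. The plan is to handle the fourth rank with three axis systems, while choosing at most one distinguished line at a time. The other ranks then add their measures $\mu_k$ about that line, for a total of $3+[p(p+1)-4]=m$.

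A *$G$-map* means a continuous equivariant map, and $Y^H$ is the set of points of $Y$ fixed by $H$. We use two standard tools.

- A smooth $G$-manifold has arbitrarily fine equivariant triangulations, with cells $G/H\times D^e$ [15]. Maps and homotopies on such a cell are ordinary maps and homotopies of $D^e$ into the $H$-fixed set [16].
- *Extension theorem* [17]. Let $X$ be a locally compact, separable, finite-dimensional metric $G$-space with finitely many orbit types, and let $Y$ be a compact metric $G$-space. Suppose $Y^H$ is an absolute retract for each stabilizer $H$ in $X$. Then every $G$-map from a closed invariant subset of $X$ to $Y$ extends to $X$.

The fixed sets of the targets below are double mapping cylinders of compact polyhedra. They are therefore absolute retracts as soon as they are contractible.

*5.1 A contractible space of lines and axis systems*

The following space is of the kind introduced by Oliver for fixed-point-free actions of $SO(3)$ [18]. We verify the properties needed.

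Regard $A$ as the fourfold axes of a cube, and call its six other twofold axes *bisectors*. In the projective plane $\mathbb{RP}^2$ of lines, join each fourfold axis to each threefold axis by the shortest arc. The 12 arcs form a connected graph $\Gamma(A)$. It consists of the lines whose two smallest absolute direction cosines with respect to $A$ are equal.

Let $P=\{(\ell,A):\ell\in\Gamma(A)\}$, and let $Y$ be the double mapping cylinder of $\mathbb{RP}^2\leftarrow P\to M$. Its points are $(\ell,A,s)$ with $0\le s\le1$. At $s=0$ only $\ell$ is retained, and at $s=1$ only $A$.

**Lemma 2.** *$Y^H$ is contractible for every proper closed subgroup $H\subset G$ that is not icosahedral.*

*Proof.* We go through the subgroups.

*(i) $H$ fixes a line $z$ and contains a rotation of order at least 3.* No other line is fixed. Every fixed system has $z$ as a threefold or fourfold axis. So $Y^H$ is a cone with apex $z$.

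*(ii) $H$ is tetrahedral or octahedral.* It fixes one system and no line, so $Y^H$ is a point.

*(iii) $H=D_2$.* It fixes three lines $e_i$ and the system they form, which is joined to all three. It also fixes three systems turned by $45^\circ$ about the $e_i$, each joined to one line only. So $Y^H$ is a tree.

*(iv) $H$ is generated by a half-turn about $u$.* The fixed lines are $u$ and the circle of lines perpendicular to $u$, which we call the equator. The fixed systems form two circles: those having $u$ as a bisector, and those containing $u$.

Over the first circle, the fixed part of $\Gamma(A)$ is an arc in the equator. This part of $Y^H$ therefore retracts by deformation onto the equator. Over the second circle, the fixed part of $\Gamma(A)$ consists of the three lines of $A$. Each equatorial line lies in exactly one such system, so the equator and its cylinder retract onto the second circle. What remains is a cone with apex $u$.

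*(v) $H$ is trivial.* The cube group permutes the 12 arcs transitively. Hence $P$ is the double mapping cylinder of the coverings

$$G/D_4\leftarrow G/C_2\to G/D_3,$$

of degrees 4 and 3. These three spaces and $M=G/O$ are quotients of $S^3$ by the corresponding binary groups. Each has $H_2=0$ and $H_3=\mathbb Z$. Their groups $H_1$ are $\mathbb Z_2^2$, $\mathbb Z_4$, $\mathbb Z_4$ and $\mathbb Z_2$, respectively, and $G/C_2\to G/D_3$ is an isomorphism on $H_1$. The Mayer–Vietoris sequence gives

$$H_1(P)=H_1(G/D_4),\qquad H_2(P)=0,\qquad H_3(P)=\mathbb Z^2/(4,-3),$$

and no higher homology. The map $H_3(P)\to H_3(M)$ is $(a,b)\mapsto3a+4b$, an isomorphism.

The map $H_1(P)\to H_1(M)\oplus H_1(\mathbb{RP}^2)$ records the parity of the permutation of the axes and whether $\ell$ is reversed. A quarter-turn about $\ell\in A$ and a half-turn about another line of $A$ give $(1,0)$ and $(0,1)$. So this map is also an isomorphism, and a second use of Mayer–Vietoris shows that $Y$ is acyclic.

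Since $\Gamma(A)$ is connected, $\pi_1(P)\to\pi_1(M)$ is onto. By van Kampen's theorem, $\pi_1(Y)$ is a quotient of $\pi_1(\mathbb{RP}^2)=\mathbb Z_2$. It is trivial because $H_1(Y)=0$. Hence $Y$ is contractible. ∎

Next we replace each line in $Y$ by a disc. Let $U_\ell$ be the set of positive measures, including zero, on at most three axis systems containing $\ell$. Such systems are described by an azimuth $\varphi$ modulo $90^\circ$. By Carathéodory's theorem and Lemma 1, the moments of $e^{4i\varphi},e^{8i\varphi},e^{12i\varphi}$ identify $U_\ell$ with $\mathbb C^3$. The measures of mass $|\tau|\le1$ form a disc, bounded by a 5-sphere.

For $(\ell,A)\in P$ we define $\kappa(\ell,A)\in U_\ell$ of unit mass. Let $c_i$ be the absolute cosines between $\ell$ and the six bisectors of $A$, and let $c_*$ be the fourth smallest. Give weight $\max(0,c_*-c_i)$ to the system containing $\ell$ and the transverse projection of the $i$-th bisector, and normalize.

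At most three weights are positive. At least one is positive, because some $c_i$ vanishes and no four bisectors are coplanar. Thus $\kappa$ is continuous and equivariant.

Let $\hat Y$ consist of the disc bundle $\{(\ell,\tau):|\tau|\le1\}$, the space $M$, and a cylinder $P\times[0,1]$ joining $(\ell,\kappa(\ell,A))$ to $A$. We call $(\ell,0)$ a *centre*. Collapsing the discs to their centres is an equivariant homotopy equivalence $\hat Y\to Y$, so Lemma 2 holds for $\hat Y$. There is also a $G$-map $j:Y\to\hat Y$, given by

$$j(\ell,A,s)=\begin{cases}(\ell,\,2s\,\kappa(\ell,A)),&s\le\frac12,\\ (\ell,A,2s-1),&s\ge\frac12.\end{cases}$$

*5.2 The fourth-rank terms*

Let $\Sigma$ be the unit sphere of fourth-rank Hamiltonians. If $h\in\Sigma$ is not axial about $z$, its stabilizer in $K$ is one of

$$1,\quad C_2\text{ about }z,\quad\text{a group generated by one flip},\quad D_2,\quad D_3,\quad D_4. \tag{5}$$

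Indeed, a threefold or fourfold axis leaves a single parameter $w_{4q}$, which some flip fixes, and an axis of higher order leaves none. In particular no point of $\Sigma$ is icosahedral.

**Lemma 3.** *There is a $G$-map $f_0:\Sigma\to\hat Y$ such that $f_0(h)=(\ell,0)$ only if $h$ is axial about $\ell$.*

*Proof.* The extension theorem gives a $G$-map $\gamma:\Sigma\to Y$. Write $\gamma(h)=(\ell,A,s)$. Axial points have $s=0$, with $\ell$ their axis. Let $\Omega$ be the open set of non-axial $h$ with $s<1$. On $\Omega$ the stabilizer fixes $\ell$, so it belongs to (5).

We construct on $\Omega$ a continuous equivariant choice of $\tau(h)\in U_\ell$ of unit mass, equal to $\kappa(\ell,A)$ for $s\ge\frac12$. Call a $G_h$-invariant unit measure *admissible* if it meets two conditions:

(i) For each flip axis $u$ of $G_h$, it differs from the uniform measure on the two systems at $\pm22.5^\circ$ from $u$.

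(ii) If $G_h=D_3$, it is uniform on the three systems containing $\ell$ and a flip axis.

The admissible measures are as follows.

- For the first two groups in (5) they form the whole 5-sphere.
- For one flip, $D_2$ and $D_4$, the invariant unit measures are those with real moments. They form a 2-sphere, from which (i) removes one point.
- For $D_3$ there is a single admissible measure.

A measure admissible for a larger stabilizer is also admissible for a smaller one.

The measure $\kappa(\ell,A)$ is admissible wherever $0<s<1$. To see this, note that a flip fixing $A$ has its axis $u$ either along a bisector or in $A$. In the first case $\kappa$ has an atom at the system containing $\ell$ and $u$. In the second case $\ell\in A$, and $\kappa$ is a single atom. So (i) holds. For $D_3$, the flip axes are the three bisectors perpendicular to $\ell$, which gives (ii).

Triangulate $\Omega$ so finely that every closed cell meeting $\{s\ge\frac12\}$ lies in $\{s>0\}$. Put $\tau=\kappa$ on these cells, and extend over the others by induction on dimension. Every cell has $e\le\dim\Sigma/G=5$. Its admissible set is either contractible or a 5-sphere, so there is no obstruction.

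Finally, choose an invariant continuous function $r:\Sigma\to[0,1]$ that vanishes exactly at the axial points and equals 1 for $s\ge\frac12$. Put $f_0=(\ell,r\tau)$ for $s\le\frac12$, and $f_0=j\circ\gamma$ for $s\ge\frac12$. ∎

**Lemma 4.** *The map $f_0$ extends to a $K$-map $F$ from the fourth-rank unit ball to $\hat Y$ such that $F(h)=y_0:=(z,0)$ only if $h$ is axial about $z$.*

*Proof.* The point $y_0$ has a neighbourhood $\Delta$ that is $K$-homeomorphic to $\mathbb C^4$ with weights $1,4,8,12$. Weight 1 describes the tilt of $\ell$, and the other weights describe $U_\ell$. For the groups $H$ in (5), the dimensions of $\Delta^H$ are $8,6,4,3,1,3$, respectively.

We claim that the inclusion

$$\Delta^H\setminus y_0\ \subset\ \hat Y^H\setminus y_0$$

is a weak homotopy equivalence. Since $\hat Y^H$ and $\Delta^H$ are contractible, Mayer–Vietoris shows that it is a homology isomorphism. If $\dim\Delta^H\ge3$, the smaller space is simply connected. By van Kampen's theorem so is the larger one, and Whitehead's theorem applies. For $H=D_3$, the space $\hat Y^H$ is a tree, and both sides consist of two contractible pieces. This proves the claim.

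On $\Sigma$, the map $f_0$ takes the value $y_0$ only at the two points axial about $z$. Small invariant caps around them map into $\Delta$. By the claim, we can deform $f_0$ cell by cell on the rest of $\Sigma$, within $\hat Y\setminus y_0$, until its image lies in $\Delta$. The deformation is $K$-equivariant and leaves the caps fixed.

Use this deformation to define $F$ on the shell $\frac12\le|h|\le1$. Inside the shell, extend radially in the linear coordinates of $\Delta$. Then $F^{-1}(y_0)$ is the axial diameter. ∎

*5.3 Proof of the upper bound in Theorem 1*

It suffices to work on the unit sphere $X$ of $V$. For any other $h\ne0$ we use the axis systems of $h/|h|$. Stability at $0$ is automatic, since all listed sets have the norm of $h$.

*(a) Choice of a line.* Write $h=h_4+h'$. Let $X_0\subset X$ be the closed set where $h'$ is axial or zero. On $X_0$ put

$$f(h)=gF(g^{-1}h_4),$$

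where $g$ carries $z$ to the axis of $h'$, and $g$ is arbitrary if $h'=0$. This is well defined and continuous, because $F$ is $K$-equivariant and equals the $G$-map $f_0$ on $\Sigma$. Lemmas 3 and 4 give

$$f(h)=(\ell,0)\ \text{ and }\ h'\text{ axial about }\ell\quad\Longrightarrow\quad h\text{ axial about }\ell. \tag{6}$$

Let $X_I$ be the set of icosahedral points, which is empty for $p=2$. It is a compact submanifold. Its points have $h_2=h_4=0$ and are not axial, so it is disjoint from $X_0$.

Take a thin closed invariant tube $T$ around $X_I$, disjoint from $X_0$. On $T\setminus X_I$ put $f=j\circ\gamma'$, where $\gamma'$ is any $G$-map to $Y$. The extension theorem supplies $\gamma'$, and it then extends $f$ to a $G$-map $X\setminus X_I\to\hat Y$. Property (6) persists, since its hypothesis implies $h\in X_0$.

*(b) The list.* With $\delta_A$ the unit weight at $A$, define

$$\Lambda(h)=\begin{cases}\tau+(1-|\tau|)\sum_{k\ne4}\mu_k(h,\ell),&f(h)=(\ell,\tau),\\[2pt] (1-t)\,\kappa(\ell,A)+t\,\delta_A,&f(h)=(\ell,A,t).\end{cases} \tag{7}$$

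This is continuous and equivariant. The first line has at most $m$ atoms, and the second has at most $4<m$. By (6), $\Lambda$ vanishes only at axial points. Normalize it as in Section 4, and list the usual single set at axial points.

At an axial point, equivariance forces $f(h)=(\ell,0)$ with $\ell$ its axis. For nearby Hamiltonians every listed system therefore contains a line close to $\ell$, and every listed set is close to the axial one. So the standardization is stable on $X\setminus X_I$.

*(c) Icosahedral points.* An icosahedral Hamiltonian has no sixfold axis. By compactness we may thus choose $T$ so thin that, for every $h\in T$ and every line $\ell$, some $w_{kq}$ with $k\ge6$ and $(k,q)\ne(6,6)$ is non-zero. On $T\setminus X_I$, formula (7) has the form

$$a\,\kappa(\ell,A)+b\,\delta_A+c\sum_{k\ne4}\mu_k,\qquad a+b+c=1 .$$

The ranks $k\ge6$ contribute at most $m-5$ atoms. Moving inwards through four successive shells of $T$, make the following changes, each by linear interpolation.

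(i) Remove $\mu_2$. At most $m$ atoms occur.

(ii) Replace $a\kappa$ by $a\delta_A$. At most $3+1+(m-5)$ atoms occur.

(iii) In computing $\mu_6$, replace $w_{66}$ by the sixth moment of $\mu(w_{61},\dots,w_{65})$. By uniqueness, $\mu_6$ ends with at most five atoms. The total is then at most $m-5$.

(iv) Normalize, and pass to the uniform measure on the five systems formed by the 15 twofold axes of the nearest icosahedral point. At most $m$ atoms occur.

By the choice of $T$, the measure never vanishes during these changes. The final measure is continuous and equivariant on the core of $T$, including $X_I$. Theorem 1 is proved. ∎

## 6. Blueprint for Data Presentation

The least numbers of parameter sets in a stable entry, for the spins most common in EMR, are as follows.

| Known rotation axis | $S=2,\ 5/2$ | $S=3,\ 7/2$ |
|---|---|---|
| none | 5 | 11 |
| twofold | 3 | 6 |
| threefold | 1 | 3 |
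| fourfold | 1 | 1 |
| sixfold | 1 | 1 |

The results suggest three additions to the guidelines of [1].

*(1) Single standard sets.* For $S\ge2$, disagreement between standardized higher-rank parameters does not by itself show that two nearly axial centres differ. For triclinic data, no other choice of a single axis system removes this problem.

*(2) Database entries.* The weighted list (4), with an agreed $\lambda_0$, can be stored alongside the measured set. It requires one small eigenvalue problem and one polynomial equation per rank. Each listed set contains the whole Hamiltonian, so two lists coincide exactly when the Hamiltonians differ by a rotation.

*(3) Known symmetry axes.* Such an axis should be recorded, because it shortens the list as in Section 4.2.

The lower bound also holds if differently labelled sets are counted separately. It therefore applies to the weighted frames of [9] on the space (1). The exact value $m$ refers to the count in which labellings are identified.

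The proofs use only transformation properties. They apply equally to the physically distinct even-rank crystal-field parameters of $d$ ions ($p=2$) and $f$ ions ($p=3$). The construction of Section 5 is an existence proof, and a closed formula of size $m$ that remains valid through $h_2=0$ is still to be found.
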